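\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Sharp asymptotics for the correlation function of critical points\\
of Gaussian fields, for every pair of indexes}
\author{Claude}
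\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a real isotropic Gaussian field on $\R^N$, $N\ge2$, with $C^2$ paths.
For every pair of indexes we find an equivalent, as the distance $\rho$ tends to $0$, of the correlation function between critical points having these indexes.
For a smooth field the order is $\rho^{m(m+3)/2-N}$ when the indexes differ by $m\ge1$, $\rho^{5-N}$ for two maxima or two minima, and $\rho^{5-N}\log(1/\rho)$ for two saddles with the same index.
There is exactly one exception: between a maximum and a minimum of a monochromatic random wave the order is $\rho^{(9N^2+23N-8)/2}$, that is $\rho^{37}$ in the plane.
For less regular fields the orders are expressed through two truncated spectral moments.
The non-exceptional exponents also hold for smooth non-degenerate fields that are neither stationary nor isotropic.
\end{abstract}

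\section{Introduction}

The critical points of a smooth random field form a point process, in which each point is marked by the index of the Hessian. This process carries much of the geometry of the field \cite{AT,AW}, and it has been proposed as a model in spatial statistics \cite{CCW}. One of the first things to know about it is whether nearby points attract or repel each other, and how strongly.

Let $\cX=\{X(t):t\in\R^N\}$ be stationary, isotropic and Gaussian, and let $A^{k,l}(\rho)$ be the correlation function between its critical points of indexes $k$ and $l$ at distance $\rho$. For the random plane wave the behaviour as $\rho\to0$ was studied by Beliaev, Cammarota and Wigman \cite{BCW}. They bounded by $O(r^{12})$ the mean number of maximum--minimum pairs in a disc of radius $r$, and they expected this bound not to be sharp. For general smooth isotropic planar fields they proved in \cite{BCW2} that $A^{k,k}(\rho)=O(\rho^3\log(1/\rho))$ and $A^{0,2}(\rho)=O(\rho^3)$. In arbitrary dimension Aza\"is and Delmas \cite{AD} proved that, for every $\delta>0$,
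\begin{equation}\label{e:AD}
A^{k,k+1}(\rho)\simeq C_k\,\rho^{2-N},\qquad
A^{0,N}(\rho)=O(\rho^{2N-1-\delta}),\qquad
A^{0,0}(\rho)=O(\rho^{5-N-\delta}).
\end{equation}
The first two relations assume a finite sixth spectral moment and the third a finite eighth one. Ladgham and Lachi\`eze-Rey \cite{LL} then showed, for $N=2$, that the second factorial moments of the numbers of extrema and of saddles in a small disc have the exact orders $r^7$ and $r^7\log(1/r)$. Monte Carlo estimates for Mat\'ern fields and random waves are given in \cite{CCW}. To our knowledge, no matching upper and lower bounds were available for $|k-l|\ge2$ in any dimension, nor for $k=l$ when $N\ge3$.

In this paper we treat all pairs of indexes in all dimensions $N\ge2$. If the eighth spectral moment is finite, Theorems \ref{t:diff} and \ref{t:same} give
\begin{equation}\label{e:main}
A^{k,l}(\rho)\simeq C_{k,l}\times
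\begin{cases}
\rho^{m(m+3)/2-N}&\text{if } |k-l|=m\ge1,\\
\rho^{5-N}&\text{if } k=l\in\{0,N\},\\
\rho^{5-N}\log(1/\rho)&\text{if } 0<k=l<N,
\end{cases}
\end{equation}
where the $C_{k,l}$ are positive and are written as finite-dimensional Gaussian integrals. In particular the exponent between maxima and minima is $N(N+1)/2$, quadratic in $N$, whereas the bound \eqref{e:AD} is linear. There is a single exception to \eqref{e:main}. For a monochromatic random wave, Theorem \ref{t:wave} gives
\[
A^{0,N}(\rho)\simeq C\,\rho^{(9N^2+23N-8)/2}.
\]
Thus the quantity bounded by $O(r^{12})$ in \cite{BCW} has order $r^{41}$.

No regularity beyond $C^2$ paths is in fact needed. Theorem \ref{t:order} gives the order of every $A^{k,l}$ for every such field, and Theorems \ref{t:diff} and \ref{t:same} contain the corresponding equivalents. Finally, Theorem \ref{t:aniso} proves \eqref{e:main} for smooth non-degenerate fields without stationarity or isotropy.

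Section \ref{s:not} fixes the setting. Section \ref{s:matrices} proves a result on pairs of close random matrices, which is applied to critical points in Section \ref{s:corr}. The proofs of Lemmas \ref{l:scales} and \ref{l:cond} are postponed to Appendix \ref{a:proofs}.

\section{Notation, assumptions and background}\label{s:not}

\subsection{Notation}
\begin{itemize}
\item $N\ge2$ and $n:=N-1$. Subscripts on $X$ denote partial derivatives, and $e_1=(1,0,\ldots,0)$.
\item $\cS_q$ is the space of real symmetric $q\times q$ matrices, with the measure $dM=\prod_{i\le l}dM_{il}$ and the operator norm $\|M\|$. The index $i(M)$ counts the negative eigenvalues, and $M>0$ means that $M$ is positive definite. $M_{[j]}$ is the upper left $j\times j$ block, and $0\oplus M\in\cS_{q+1}$ is $M$ bordered by a null first row and column. The empty matrix is positive and has determinant $1$.
\item For $\nu\in\R^q$, $\Delta(\nu):=\prod_{i<l}|\nu_i-\nu_l|$ and $i(\nu)$ is the number of negative coordinates.
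\item $G_q$ is a GOE matrix of size $q$: its entries on and above the diagonal are independent centred Gaussian variables, with variance $1$ on the diagonal and $1/2$ elsewhere.
\item $p_Y$ is the density of $Y$, and $x^+:=\max(x,0)$.
\item $u\simeq v$ means $u/v\to1$, and $u\asymp v$ means that $u/v$ eventually stays between two positive constants.
\end{itemize}

\subsection{Assumptions}
We keep the labels used in \cite{AD}.

\begin{assumption}[A2]
$\cX$ is a real, centred, stationary, isotropic and non-constant Gaussian field on $\R^N$ with $C^2$ paths.
\end{assumption}

Let $F$ be the spectral measure and $\lambda_{2q}:=\int\omega_1^{2q}\,dF(\omega)$. Under (A2), $\lambda_2$ and $\lambda_4$ are positive and finite. Assumption (A3) is (A2) together with $\lambda_6<\infty$, and (A4) is (A2) together with $\lambda_8<\infty$.

We call $\cX$ a \emph{random wave} if $F$ is carried by $\{0\}\cup\{|\omega|=\omega_*\}$ for some $\omega_*>0$. A mass at $0$ only adds a random constant to the field.

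\subsection{Background}
The regularity of $\cX$ will enter through the two scales
\begin{equation}\label{e:sigma}
\sigma_q=\sigma_q(\rho):=\Big(\int|\omega|^4\min(1,\rho|\omega|)^{2q}\,dF(\omega)\Big)^{1/2},\qquad q=1,2.
\end{equation}
Set $\psi_1(x):=\sin x$ and $\psi_2(x):=\cos x-(\sin x)/x$.

\begin{lemma}\label{l:scales}
Assume (A2) and let $\rho\to0$.
\begin{enumerate}
\item[(a)] $\sigma_2\le\sigma_1\to0$ and $\sigma_q^2/\rho^{2q}\to\int|\omega|^{4+2q}dF\in(0,\infty]$. If $\lambda_6<\infty$ then $\sigma_2=o(\sigma_1)$. If $\lambda_8=\infty$ then $\sigma_1^2=o(\sigma_2)$.
\item[(b)] For $q=1,2$, uniformly over the non-zero real quadratic forms $Q$ on $\R^N$,
\[
\int Q(\omega)^2\,\psi_q(\rho\omega_1/2)^2\,dF(\omega)\asymp\|Q\|^2\sigma_q^2 .
\]
\end{enumerate}
\end{lemma}

We shall use three classical matrix integrals, see \cite[Chapters 2 and 3]{Mu}. The first is Weyl's formula: for $\Psi\ge0$, with $dO$ the Haar probability on $O(q)$,
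\begin{equation}\label{e:weyl}
\int_{\cS_q}\Psi(M)\,dM=w_q\int_{O(q)}\int_{\R^q}\Psi\big(O\diag(\nu)O^\top\big)\Delta(\nu)\,d\nu\,dO,
\qquad w_q:=\frac{\pi^{q(q+1)/4}}{q!\prod_{i=1}^q\Gamma(i/2)}.
\end{equation}
With $\Gamma_q(x):=\pi^{q(q-1)/4}\prod_{i=0}^{q-1}\Gamma(x-i/2)$, the two others are, on $\cS_q$,
\begin{equation}\label{e:beta}
\int_{P>0}\det P\,e^{-\tr P}dP=\Gamma_q\big(\tfrac{q+3}2\big),\qquad
\int_{0<P<Id}\det P\,\det(Id-P)\,dP=\cB_q:=\frac{\Gamma_q(\frac{q+3}2)^2}{\Gamma_q(q+3)}.
\end{equation}

\section{Indexes of two close random matrices}\label{s:matrices}

Let $Z=(T,R,M)$ be a centred Gaussian vector in $\cS_N\times\R^N\times\cS_n$. We write
\[
T=\begin{pmatrix}a&b^\top\\ b&B\end{pmatrix},\qquad
R=\begin{pmatrix}c\\ d\end{pmatrix},\qquad
\bar R:=\begin{pmatrix}c&d^\top\\ d&0\end{pmatrix},\qquad a,c\in\R,\quad b,d\in\R^n.
\]
Given $\eps,\eta>0$ we set $\theta:=\eta/\eps$, $\kappa:=\eps^2/\eta$, $U_\pm:=\theta\bar R\pm T$ and
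\begin{equation}\label{e:H}
H_\pm:=(0\oplus M)+\eps U_\pm=
\begin{pmatrix}\eta c\pm\eps a&(\eta d\pm\eps b)^\top\\ \eta d\pm\eps b&M\pm\eps B\end{pmatrix}.
\end{equation}
The Hessians at two close critical points will have this form. We want to evaluate
\[
I_{k,l}:=\E\big(|\det H_-\det H_+|\,\ind_{i(H_-)=k,\ i(H_+)=l}\big)
\]
along a sequence of triples $(\eps,\eta,Z)$, whose running index is omitted, under the following condition.

\begin{assumption}[H]
$\eps\to0$, $\theta\to\theta_0<\infty$, $\kappa\to\kappa_0<\infty$, and $Z$ converges in distribution to a Gaussian law for which $(a,M)$ is non-degenerate.
\end{assumption}

Since $\theta\kappa=\eps$, we have $\theta_0\kappa_0=0$. The expectation $\E_0$ and the densities $p_a$, $p_M$, $p_{a,M}$ always refer to the limit law.

To write the constants we need an integral over matrices of corank $j$ and index $k$. For $O\in O(n)$, with columns $o_1,\ldots,o_n$, and $\nu\in\R^{n-j}$, put $M_0:=O\diag(0,\ldots,0,\nu)O^\top$. For a function $\Psi$ of $(O,\nu)$ define
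\begin{equation}\label{e:bracket}
\langle\Psi\rangle_j^k:=\binom nj\frac{w_n}{w_j}\int_{O(n)}\int_{\R^{n-j}}\Psi\;\Delta(\nu)\prod_i|\nu_i|^{j+2}\,\ind_{i(\nu)=k}\,d\nu\,dO.
\end{equation}
For $m=j+1$, let $\Pi_O$ be the $N\times m$ matrix with columns $e_1,(0,o_1),\ldots,(0,o_j)$, and for $s\in\R^j$ let
\[
Y_\pm:=\diag(0,s)+\Pi_O^\top(\theta_0\bar R\pm T)\Pi_O\in\cS_m.
\]
The constants are
\begin{align}
J_{k,m}&:=\Big\langle p_M(M_0)\,w_j\int_{\R^j}\E_0\big(|\det Y_-\det Y_+|\,\ind_{Y_->0>Y_+}\,\big|\,M=M_0\big)\Delta(s)\,ds\Big\rangle_j^k,\label{e:J}\\
\alpha_k&:=\int_\R p_a(\theta_0x)\,\E_0\big((\det M)^2(z^2-x^2)^+\,\ind_{i(M)+i(z)=k}\,\big|\,a=\theta_0x\big)\,dx,\label{e:alpha}\\
\beta_k&:=\frac83\Big\langle p_{a,M}(0,M_0)\,\E_0\big((b^\top o_1)^6\,\big|\,a=0,\ M=M_0\big)\Big\rangle_1^{k-1}.\label{e:betak}
\end{align}
In \eqref{e:alpha}, $z:=c-\kappa_0\,b^\top M^{-1}b$ if $k=0$, $z:=c$ if $k\ge1$, and $i(z)=\ind_{z<0}$.

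\begin{prop}\label{p:matrix}
Under (H) these constants are finite and
\begin{align}
I_{k,k+m}&=(J_{k,m}+o(1))\,\eps^{m(m+3)/2}, && m\ge1,\ 0\le k\le N-m,\label{e:I1}\\
I_{0,0}&=(\alpha_0+o(1))\,\eta^3/\eps,\label{e:I2}\\
I_{k,k}&=(\alpha_k+o(1))\,\eta^3/\eps+(\beta_k+o(1))\,\eps^5\log(1/\eps), && 0<k<N.\label{e:I3}
\end{align}
If $(a,b,c,M)$ is non-degenerate for the limit law, the $\alpha_k$ and $\beta_k$ above are positive. If $(\Pi_O^\top T\Pi_O,R,M)$ is non-degenerate for the limit law and every $O$, then $J_{k,m}>0$.
\end{prop}

\begin{remark}
An index gap $m$ forces $m-1$ eigenvalues of $M$ to be of size $\eps$. This has probability of order $\eps^{m(m-1)/2}$, and each determinant is then of size $\eps^m$, which explains \eqref{e:I1}. The logarithm in \eqref{e:I3} comes from one eigenvalue of $M$ running through all the scales between $\eps$ and $\kappa$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{p:matrix}]
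We assume $\eps\le1$. The letters $C$ and $p$ denote constants that do not depend on the term of the sequence.

\medskip\noindent$\bullet$ \emph{Domination.}
By Gaussian regression we may write $(b,B,R)=L(a,M)+\Sigma\zeta$. Here $\zeta$ is a standard Gaussian vector independent of $(a,M)$, $L$ is linear, and $\Sigma$ is the symmetric square root of the conditional variance. By (H), $L$ and $\Sigma$ converge, and the density $f$ of $(a,M,\zeta)$ converges locally uniformly. Put
\[
K:=C_0(1+|a|+\|M\|+|\zeta|),
\]
with $C_0\ge1$ so large that $|c|\le K$ and $\|U_\pm\|\le K/2$ along the whole sequence. For every $p$ we have $K^pf\le C\exp(-K^2/C)$. This gives the following criterion.
\begin{itemize}
\item[(D)] Suppose that, after a change of variables, an integrand is bounded by $CK^pf$ and vanishes unless $|v|\le CK^2$, where $v$ collects the variables of integration that do not range over a fixed compact set. Then it is dominated by the fixed integrable function $C\exp(-|v|/C)$.
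\end{itemize}
We shall also single out the $j$ eigenvalues $\mu=(\mu_1,\ldots,\mu_j)$ of $M$ that are smallest in modulus. By \eqref{e:weyl}, writing $M=O\diag(\mu,\nu)O^\top$ replaces $dM$ by
\begin{equation}\label{e:weyl2}
\binom nj w_n\,\Delta(\mu)\Delta(\nu)\prod_{i,l}|\nu_i-\mu_l|\;\ind_{\max|\mu_l|<\min|\nu_i|}\,d\mu\,d\nu\,dO .
\end{equation}

\medskip\noindent$\bullet$ \emph{Proof of \eqref{e:I1}.}
Let $j=m-1$, and let $\Omega_j$ be the event that $M$ has at least $j$ eigenvalues in $[-\eps K,\eps K]$. The ordered eigenvalues of $H_\pm$ differ from those of $0\oplus M$ by at most $\eps K$. If $i(H_-)=k$ and $i(H_+)=k+m$, the eigenvalues of ranks $k+1,\ldots,k+m$ are non-negative for $H_-$ and negative for $H_+$. Then $0\oplus M$ has $m$ eigenvalues in $[-\eps K,\eps K]$, so $\Omega_j$ occurs. The same comparison shows that $|\det H_\pm|\le\eps^m(2K)^N$ on $\Omega_j$.

Substitute $\mu=\eps s$ in \eqref{e:weyl2}. Then $\Delta(\mu)\,d\mu=\eps^{j(j+1)/2}\Delta(s)\,ds$, and $\max|s_l|\le K$ on $\Omega_j$. Since $2m+j(j+1)/2=m(m+3)/2$, criterion (D) applies, with $v=(a,\zeta,s,\nu)$, to the integral giving $\eps^{-m(m+3)/2}I_{k,k+m}$. It also yields
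\begin{equation}\label{e:Omega}
\E\big(|\det H_-\det H_+|\,\ind_{\Omega_j}\big)=O(\eps^{m(m+3)/2}).
\end{equation}

Now fix $(a,\zeta,s,\nu,O)$ with all $\nu_i\ne0$. Then $M\to M_0$. In the basis $e_1,(0,o_1),\ldots,(0,o_n)$,
\[
H_\pm=\begin{pmatrix}\eps(Y_\pm+o(1))&O(\eps)\\ O(\eps)&\diag(\nu)+O(\eps)\end{pmatrix},
\]
and the Schur complement of the lower block is $\eps(Y_\pm+o(1))$. Hence $\eps^{-m}\det H_\pm\to\det Y_\pm\prod_i\nu_i$. If $Y_-$ or $Y_+$ is singular, the integrand tends to $0$. Otherwise we eventually have $i(H_\pm)=i(Y_\pm)+i(\nu)$. As $Y_\pm$ have size $m$, the condition on the indexes becomes $Y_->0>Y_+$ and $i(\nu)=k$. The double product in \eqref{e:weyl2} tends to $\prod_i|\nu_i|^j$ and the indicator tends to $1$. Dominated convergence gives \eqref{e:I1}.

\medskip\noindent$\bullet$ \emph{Proof of \eqref{e:I2}.}
Put $M_\pm:=M\pm\eps B$. When these matrices are invertible,
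\begin{equation}\label{e:schur}
\det H_\pm=y_\pm\det M_\pm,\qquad i(H_\pm)=i(M_\pm)+i(y_\pm),
\end{equation}
where
\[
y_\pm:=\eta c-\eps^2q_\pm\pm\eps a,\qquad q_\pm:=(b\pm\theta d)^\top M_\pm^{-1}(b\pm\theta d).
\]
Substitute $a=\theta x$, so that the first diagonal entry of $H_\pm$ is $\eta(c\pm x)$. If $H_-$ and $H_+$ are positive then $|x|<c\le K$, and Hadamard's inequality, used as in \cite{AD}, gives $\det H_\pm\le\eta(2K)^N$. Since $\eta^2\theta=\eta^3/\eps$, criterion (D) applies to $(\eps/\eta^3)I_{0,0}$ with $v=(x,M,\zeta)$.

Fix $v$ with $M$ invertible. Then $a\to\theta_0x$, $M_\pm\to M$ and, because $\theta_0\kappa_0=0$,
\begin{equation}\label{e:ylim}
y_\pm/\eta=c-\kappa q_\pm\pm x\longrightarrow c-\kappa_0\,b^\top M^{-1}b\pm x .
\end{equation}
Two numbers $z\pm x$ have a positive product exactly when $|x|<|z|$, and they then have the sign of $z$. Together with \eqref{e:schur} this proves \eqref{e:I2}.

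\medskip\noindent$\bullet$ \emph{Proof of \eqref{e:I3}.}
By \eqref{e:Omega} with $m=2$, the event $\Omega_1$ contributes $O(\eps^5)$ to $I_{k,k}$. Let $\mu$ be the eigenvalue of $M$ of smallest modulus. Outside $\Omega_1$ we have $|\mu|>\eps K\ge2\eps\|B\|$, and therefore
\begin{equation}\label{e:good}
i(M_\pm)=i(M),\qquad |q_\pm|\le K^2/|\mu|,\qquad|\det M_\pm|\le C|\mu|K^{n-1}.
\end{equation}
By \eqref{e:schur}, equal indexes then force $y_+$ and $y_-$ to have the same sign. This implies $\eps|a|\le\max_\pm|\eta c-\eps^2q_\pm|$, and so
\begin{equation}\label{e:size}
\eps|a|+|y_+|+|y_-|\le5K^2\Big(\eta+\frac{\eps^2}{|\mu|}\Big).
\end{equation}
The two terms on the right are equal when $|\mu|=\kappa$. We split the complement of $\Omega_1$ at this value.

\smallskip
\emph{First region: $|\mu|\ge\kappa$.} Substitute $a=\theta x$. By \eqref{e:size}, $|x|$ and $|y_\pm|/\eta$ are at most $10K^2$. Thus (D) applies and the region contributes $O(\eta^3/\eps)$. If $\kappa_0=0$, its indicator tends to $1$ for almost every $(x,M,\zeta)$, and by \eqref{e:ylim} its contribution is $(\alpha_k+o(1))\eta^3/\eps$.

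\smallskip
\emph{Second region: $\eps K<|\mu|<\kappa=\eps/\theta$.} It is empty unless $\theta<1$. Use \eqref{e:weyl2} with $j=1$ and substitute
\[
a=\frac{\eps x}{|\mu|},\qquad \mu=\tau\,\eps\,\theta^{-u},\qquad x\in\R,\quad\tau=\pm1,\quad u\in(0,1).
\]
Set $\tilde y_\pm:=|\mu|y_\pm/\eps^2=\theta^{1-u}c-|\mu|q_\pm\pm x$. Since $d\mu/|\mu|$ becomes $\log(1/\theta)\,du$,
\[
|\det H_-\det H_+|\,da\,d\mu=\eps^5\log(1/\theta)\,\frac{|\det M_-\det M_+|}{\mu^2}\,|\tilde y_-\tilde y_+|\,dx\,du .
\]
By \eqref{e:size}, $|x|$ and $|\tilde y_\pm|$ are at most $10K^2$. In view of \eqref{e:good}, criterion (D) applies with $v=(x,\nu,\zeta)$, once the factor $\eps^5\log(1/\theta)$ is removed. In particular the region contributes $O(\eps^5)$ if $\theta_0>0$.

Suppose $\theta_0=0$, and fix $(x,\nu,\zeta,u,\tau,O)$ with all $\nu_i\ne0$. Then $\eps/|\mu|=\theta^u\to0$ and $|\mu|=\kappa\theta^{1-u}\to0$. So $a\to0$, $M\to M_0$, and the indicator of the region tends to $1$. From $M_\pm=M(Id\pm\eps M^{-1}B)$ and $\|\eps M^{-1}B\|\to0$ we obtain
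\[
\frac{\det M_\pm}{\mu}\to\prod_i\nu_i,\qquad
\mu M_\pm^{-1}\to o_1o_1^\top,\qquad
\tilde y_\pm\to-\tau(b^\top o_1)^2\pm x .
\]
The last two limits have a positive product exactly when $|x|<(b^\top o_1)^2$, and their sign is then $-\tau$. In that case exactly one of $\mu$ and $y_\pm$ is negative, so $i(H_\pm)=i(\nu)+1$ for both values of $\tau$. Finally
\[
\sum_{\tau=\pm1}\int_\R\big((b^\top o_1)^4-x^2\big)^+dx=\frac83(b^\top o_1)^6 .
\]
Hence the region contributes $(\beta_k+o(1))\eps^5\log(1/\theta)$.

\smallskip
To add up the contributions, note that $\eta^3/\eps=\eps^5\kappa^{-3}$ and $\log(1/\eps)=\log(1/\theta)+\log(1/\kappa)$. If $\kappa_0>0$, then $\theta_0=0$, $\eta^3/\eps=O(\eps^5)$ and $\log(1/\theta)\simeq\log(1/\eps)$. If $\kappa_0=0$, then $\eps^5$ and $\eps^5\log(1/\kappa)$ are $o(\eta^3/\eps)$, and so is $\eps^5\log(1/\eps)$ when moreover $\theta_0>0$. In each case \eqref{e:I3} follows.

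\medskip\noindent$\bullet$ \emph{Positivity.}
Under the stated conditions the conditional laws involved in \eqref{e:J}--\eqref{e:betak} have positive densities. Each integrand is non-negative, and positive on a non-empty open set. For \eqref{e:J}, the inequalities $Y_->0>Y_+$ hold in a neighbourhood of $(s,\Pi_O^\top T\Pi_O,R)=(0,-Id,0)$.
\end{proof}

\section{Correlation function between critical points}\label{s:corr}

\subsection{Correlation function and conditional distribution of the Hessians}

Let $\cN_k(S)$ be the number of critical points of index $k$ in $S$. Put $h:=\rho/2$ and $t_\pm:=\pm he_1$. The correlation function $A^{k,l}(\rho)$ is the limit of $\E(\cN_k(S_-)\cN_l(S_+))/(|S_-||S_+|)$ as the balls $S_\pm$ centred at $t_\pm$ shrink. Under (A2) and for $\rho$ small, the Kac--Rice formula of order two holds, see \cite[Appendix A]{AD} and \cite[Theorems 6.3 and 6.4]{AW}. It reads
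\begin{equation}\label{e:KR}
A^{k,l}(\rho)=p_{\nabla X(t_-),\nabla X(t_+)}(0,0)\;\E\big(|\det\xi_-\det\xi_+|\,\ind_{i(\xi_-)=k,\ i(\xi_+)=l}\big),
\end{equation}
where $(\xi_-,\xi_+)$ has the law of $(\nabla^2X(t_-),\nabla^2X(t_+))$ given $\nabla X(t_-)=\nabla X(t_+)=0$. The symmetries $t\mapsto-t$ and $X\mapsto-X$ give $A^{k,l}=A^{l,k}=A^{N-k,N-l}$. Following \cite{AD}, we speak of repulsion, neutrality or attraction when $A^{k,l}(\rho)$ tends to $0$, to a positive number or to $+\infty$.

To put $\xi_\pm$ in the form \eqref{e:H} we use divided differences. This is a standard device near the diagonal, see for instance \cite{AD,GS}. Here their normalisation is adapted to the field:
\[
\eps:=\begin{cases}h&\text{if }\lambda_6<\infty,\\ \sigma_1(\rho)&\text{otherwise,}\end{cases}
\qquad\qquad
\eta:=\begin{cases}h^2&\text{if }\lambda_8<\infty,\\ \sigma_2(\rho)&\text{otherwise.}\end{cases}
\]
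Define
\begin{align*}
V_h&:=\Big(\frac{\nabla X(t_+)+\nabla X(t_-)}2,\ \frac{\nabla X(t_+)-\nabla X(t_-)}{2h}\Big),\qquad
T_h:=\frac{\nabla^2X(t_+)-\nabla^2X(t_-)}{2\eps},\\
R_h&:=\frac1\eta\Big(\frac{\nabla X_1(t_+)+\nabla X_1(t_-)}2-\frac{\nabla X(t_+)-\nabla X(t_-)}{2h}\Big),
\end{align*}
and let $M_h$ be the lower right $n\times n$ block of $(\nabla^2X(t_+)+\nabla^2X(t_-))/2$. Let $Z_h$ have the law of $(T_h,R_h,M_h)$ given $V_h=0$. Then $\xi_\pm$ are exactly the matrices $H_\pm$ built from $(\eps,\eta,Z_h)$, and the expectation in \eqref{e:KR} is $I_{k,l}$.

\begin{lemma}\label{l:cond}
Assume (A2) and let $\rho\to0$. Then
\begin{equation}\label{e:p0}
p_{\nabla X(t_-),\nabla X(t_+)}(0,0)\simeq p_0\,\rho^{-N},\qquad p_0:=\frac{3^{(N-1)/2}}{(2\pi)^N(\lambda_2\lambda_4)^{N/2}},
\end{equation}
and $\Var(Z_h)$ stays bounded. For each $h$, the three groups $(a,B)$, $b$ and $(R,M)$ of coordinates of $Z_h$ are independent, and the law of $Z_h$ is invariant under
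\[
(a,b,B,c,d,M)\mapsto(a,Ob,OBO^\top,c,Od,OMO^\top),\qquad O\in O(n).
\]
Every limit law of $Z_h$ has in addition the following properties.
\begin{enumerate}
\item[(a)] $M$ is distributed as $\sqrt{2\lambda_4/3}\,(G_n-\Lambda Id)$, where $\Lambda$ is centred Gaussian with variance $1/3$ and independent of $G_n$.
\item[(b)] $(R,M)$ is non-degenerate. If $\lambda_8=\infty$, $R$ and $M$ are independent. If $\lambda_8<\infty$, $(R,M)$ has the law of $\big(\frac13\nabla X_{111}(0),(X_{il}(0))_{i,l\ge2}\big)$ given $\nabla X_1(0)=0$.
\item[(c)] If $\cX$ is not a random wave, $T$ is non-degenerate. For a random wave, the support of $T$ is the hyperplane $\{\tr T=0\}$. If $\lambda_6<\infty$, $T$ has the law of $\nabla^2X_1(0)$ given $\nabla X(0)=0$.
\end{enumerate}
\end{lemma}

Relation \eqref{e:p0} and part (a) are already in \cite{AD}.

\subsection{Order of magnitude for all the indexes}

We say that we are in the \emph{exceptional case} when $\cX$ is a random wave and $\{k,l\}=\{0,N\}$.

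\begin{theorem}\label{t:order}
Let $\cX$ satisfy (A2) and let $\sigma_1,\sigma_2$ be given by \eqref{e:sigma}. Outside the exceptional case, as $\rho\to0$,
\[
\rho^NA^{k,l}(\rho)\asymp
\begin{cases}
\sigma_1^{m(m+3)/2}&\text{if }|k-l|=m\ge1,\\[2pt]
\sigma_2^3/\sigma_1&\text{if }k=l\in\{0,N\},\\[2pt]
\sigma_2^3/\sigma_1+\sigma_1^5\log(1/\sigma_1)&\text{if }0<k=l<N.
\end{cases}
\]
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item Under (A3), $\sigma_1\asymp\rho$. Indexes differing by $m\ge1$ therefore show repulsion, neutrality or attraction according as $N$ is smaller than, equal to or larger than $m(m+3)/2$. For instance, indexes differing by $2$ attract each other as soon as $N\ge6$.
\item Under (A4), $\sigma_2\asymp\rho^2$. Maxima repel each other for $N\le4$, are neutral for $N=5$ and attract each other for $N\ge6$. Saddles with the same index repel each other for $N\le4$ and attract each other for $N\ge5$.
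\item We have $\sigma_1^2=O(\sigma_2)$, hence $\sigma_2^{5/2}=O(\sigma_2^3/\sigma_1)$. It follows that $A^{0,0}(\rho)=O(\rho^{5-N})$ if and only if $\lambda_8<\infty$.
\item A Mat\'ern field has spectral density proportional to $(1+|\omega|^2)^{-\gamma-N/2}$, and satisfies (A2) for $\gamma>2$. Evaluating \eqref{e:sigma} gives the following orders, with $\ell=\log(1/\rho)$.
\[
\begin{array}{c|ccccc}
&2<\gamma<3&\gamma=3&3<\gamma<4&\gamma=4&\gamma>4\\\hline
\sigma_1&\rho^{\gamma-2}&\rho\,\ell^{1/2}&\rho&\rho&\rho\\
\sigma_2&\rho^{\gamma-2}&\rho&\rho^{\gamma-2}&\rho^2\ell^{1/2}&\rho^2\\
\rho^NA^{0,0}&\rho^{2\gamma-4}&\rho^2\ell^{-1/2}&\rho^{3\gamma-7}&\rho^5\ell^{3/2}&\rho^5
\end{array}
\]
In the plane, its maxima thus attract each other for $\gamma<3$ and repel each other for $\gamma\ge3$.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:order}]
By Lemma \ref{l:scales}(a), $\eps\asymp\sigma_1\to0$, $\eta\asymp\sigma_2$ and $\theta$ is bounded. Moreover
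\begin{equation}\label{e:regimes}
\theta\to0\ \text{ if }\lambda_6<\infty,\qquad
\kappa=1\ \text{ if }\lambda_8<\infty,\qquad
\kappa\to0\ \text{ if }\lambda_8=\infty .
\end{equation}
By Lemma \ref{l:cond}, every sequence $\rho\to0$ therefore has a subsequence along which (H) holds, and $\rho^NA^{k,l}(\rho)\simeq p_0I_{k,l}$.

We check that the constants of Proposition \ref{p:matrix} are positive. If $\cX$ is not a random wave, the whole limit law is non-degenerate. If it is one, the maps $T\mapsto(a,b)$ and, for $m<N$, $T\mapsto\Pi_O^\top T\Pi_O$ remain onto when restricted to $\{\tr T=0\}$. Since $T$ is independent of $(R,M)$, the positivity conditions hold in this case too.

Thus every sequence has a subsequence along which the stated order holds, and this proves the theorem for $k<l$ and for $k=l<N$. The other pairs follow by symmetry.
\end{proof}

\subsection{Critical points with different indexes}

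Let $p_M$ be the density of the shifted GOE matrix of Lemma \ref{l:cond}(a), and set
\begin{equation}\label{e:g}
g_j^k:=\langle p_M(M_0)\rangle_j^k=\binom nj\frac{w_n}{w_j}\int_{\R^{n-j}}p_M\big(\diag(0,\ldots,0,\nu)\big)\Delta(\nu)\prod_i|\nu_i|^{j+2}\ind_{i(\nu)=k}\,d\nu,
\end{equation}
with $g_j^{-1}:=0$. These numbers depend on the field only through $\lambda_4$. Note that $g_0^k=\E((\det M)^2\ind_{i(M)=k})$. For $m=j+1$ we also define
\[
\Phi_m(T,R):=(a^2-c^2)(\det W)^{(m+4)/2}\,\ind_{a>|c|,\ W>0},\qquad
W:=\Big(B-\sum_\pm\frac{(b\pm d)(b\pm d)^\top}{2(a\pm c)}\Big)_{[j]} .
\]
Finally let $\hat T:=(\xi_+-\xi_-)/2$, and let $\hat R$ be the first column of $(\xi_++\xi_-)/2$. In terms of $Z_h$ these are $\eps T$ and $\eta R$.

\begin{theorem}\label{t:diff}
Let $1\le m\le N$, $j=m-1$ and $0\le k\le N-m$, and exclude the exceptional case. Under (A3), as $\rho\to0$,
\begin{equation}\label{e:diff1}
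A^{k,k+m}(\rho)\simeq\frac{p_0\,\cB_j\,g_j^k}{4}\;
\E\Big(T_{11}^{-m/2}(\det T_{[m]})^{(m+4)/2}\,\ind_{T_{[m]}>0}\Big)\;\rho^{m(m+3)/2-N},
\end{equation}
where $T$ has the law of $\nabla^2X_1(0)$ given $\nabla X(0)=0$. The constant is positive and finite. Under (A2) alone,
\begin{equation}\label{e:diff2}
A^{k,k+m}(\rho)\simeq2^{j(j+5)/2}\,p_0\,\cB_j\,g_j^k\;\rho^{-N}\,\E\Phi_m(\hat T,\hat R).
\end{equation}
\end{theorem}

\begin{remark}
For $m=1$ the expectation in \eqref{e:diff1} equals $(\lambda_6-\lambda_4^2/\lambda_2)/2$, and we recover the equivalent of \cite{AD} for adjacent indexes, with the same constant. For $m=N=2$ we see that the bound $O(\rho^3)$ of \cite{BCW2} is attained by every field satisfying (A3) other than a random wave.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:diff}]
It is enough to work along a subsequence satisfying (H). We know that $J_{k,m}>0$, and we compute it. If $\theta_0>0$, then $\lambda_6=\lambda_8=\infty$ by \eqref{e:regimes}. So, by Lemma \ref{l:cond}, $(T,\theta_0R)$ is in all cases independent of $M$. Its law is invariant under $O(n)$ and under $T\mapsto-T$. We may therefore take $O=Id$ and change the sign of $T$ in \eqref{e:J}, and then apply \eqref{e:weyl} on $\cS_j$. This gives
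\[
J_{k,m}=g_j^k\,\E_0\int_{\cS_j}\det Y'_+\det Y'_-\,\ind_{Y'_+>0,\ Y'_->0}\,dS,\qquad
Y'_\pm:=(T\pm\theta_0\bar R)_{[m]}\pm(0\oplus S).
\]
The first entry of $Y'_\pm$ is $a\pm\theta_0c$. Its Schur complement is $W_\pm\pm S$, where
\[
W_\pm:=\Big(B-\frac{(b\pm\theta_0d)(b\pm\theta_0d)^\top}{a\pm\theta_0c}\Big)_{[j]} .
\]
The integral vanishes unless $a>\theta_0|c|$ and $W:=(W_++W_-)/2>0$. In that case substitute $W_++S=2W^{1/2}PW^{1/2}$. Then $W_--S=2W^{1/2}(Id-P)W^{1/2}$ and $dS=2^{j(j+1)/2}(\det W)^{(j+1)/2}dP$. By \eqref{e:beta},
\begin{equation}\label{e:Jexplicit}
J_{k,m}=2^{j(j+5)/2}\,\cB_j\,g_j^k\,\E_0\Phi_m(T,\theta_0R).
\end{equation}

The function $\Phi_m$ is positively homogeneous of degree $2+j(j+5)/2=m(m+3)/2$. It is continuous and of polynomial growth, because $0<W\le B_{[j]}$ wherever it does not vanish. Hence
\[
\eps^{-m(m+3)/2}\,\E\Phi_m(\hat T,\hat R)=\E\Phi_m(T,\theta R)\longrightarrow\E_0\Phi_m(T,\theta_0R),
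\]
and \eqref{e:diff2} follows from \eqref{e:I1}, \eqref{e:p0} and \eqref{e:Jexplicit}. Under (A3) we have $\theta_0=0$, $\eps=\rho/2$ and $\det W=\det T_{[m]}/a$, which gives \eqref{e:diff1}.
\end{proof}

\subsection{Critical points with the same index}

Under (A3) set $v_a:=\lambda_6-\lambda_4^2/\lambda_2$ and $v_b:=\lambda_6/5-\lambda_4^2/(9\lambda_2)$.

\begin{theorem}\label{t:same}
Under (A4), as $\rho\to0$,
\begin{align}
A^{0,0}(\rho)=A^{N,N}(\rho)&\simeq\frac{p_0}{24\sqrt{2\pi v_a}}\;
\E\Big((\det M)^2\big((c-b^\top M^{-1}b)^+\big)^3\ind_{M>0}\Big)\,\rho^{5-N},\label{e:same1}\\
A^{k,k}(\rho)&\simeq\frac{5\,p_0\,g_1^{k-1}\,v_b^3}{4\sqrt{2\pi v_a}}\;\rho^{5-N}\log(1/\rho),\qquad0<k<N.\label{e:same2}
\end{align}
Here $(b,c,M)$ is centred Gaussian, $M$ is as in Lemma \ref{l:cond}(a), $b$ is independent of $(c,M)$, and
\[
\Var(b)=v_b\,Id,\qquad\Var(c)=\frac19\Big(\lambda_8-\frac{\lambda_6^2}{\lambda_4}\Big),\qquad\E(cM)=\frac{2\lambda_6}{45}\,Id .
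\]
The constants are positive and finite. If $\cX$ satisfies (A2) and $\lambda_8=\infty$, then for $0\le k<N$
\begin{equation}\label{e:same3}
A^{k,k}(\rho)\simeq\frac{p_0}{\rho^N}\bigg[\frac{g_0^k+g_0^{k-1}}2\,\E\big((\hat R_1^2-\hat T_{11}^2)^+\big)
+\frac{40\,g_1^{k-1}\Var(\hat T_{12})^3}{\sqrt{2\pi\Var(\hat T_{11})}}\,\log\frac1{\sigma_1}\bigg].
\end{equation}
\end{theorem}

\begin{remark}
Relation \eqref{e:same1} removes the loss $\delta$ in \eqref{e:AD} and provides the matching lower bound. For $N=2$, the orders in \eqref{e:same1} and \eqref{e:same2} agree with the moment estimates of \cite{LL}. In that case $g_1^0=3/(4\sqrt{\pi\lambda_4})$, so the constant in \eqref{e:same2} is elementary.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:same}]
We work again along a subsequence satisfying (H). For the limit law $a$, $b$ and $(c,M)$ are independent and $b$ is rotation invariant. Since a standard Gaussian variable has sixth moment $15$,
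\[
\beta_k=\frac{40\,g_1^{k-1}(\E_0b_1^2)^3}{\sqrt{2\pi\E_0a^2}} .
\]

Under (A4), $\eps=h$, $\eta=h^2$, $\theta_0=0$ and $\kappa_0=1$. The limit law is given by Lemma \ref{l:cond}. The stated covariances, and $\E_0a^2=v_a$, follow by regression from $\int\omega_1^2\omega_2^2\,dF=\lambda_4/3$ and $\int\omega_1^4\omega_2^2\,dF=\lambda_6/5$. Using $\int(z^2-x^2)^+dx=\frac43|z|^3$ and $h^5=\rho^5/32$, we deduce \eqref{e:same1} from \eqref{e:I2} and \eqref{e:same2} from \eqref{e:I3}.

If $\lambda_8=\infty$, then $\kappa_0=0$ and $c$ is independent of $M$ in the limit. Thus
\[
\alpha_k=\frac{g_0^k+g_0^{k-1}}2\int_\R p_a(\theta_0x)\,\E_0\big((c^2-x^2)^+\big)\,dx .
\]
For each $h$ the variables $a$ and $c$ are independent. The substitution $a=\theta x$ then shows that the last integral is the limit of $(\eps/\eta^3)\E((\eta^2c^2-\eps^2a^2)^+)$. Since $\log(1/\eps)\simeq\log(1/\sigma_1)$, relations \eqref{e:I2} and \eqref{e:I3} give \eqref{e:same3}.
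\end{proof}

\subsection{Maxima and minima of a random wave}

In the exceptional case the limit $T$ has trace zero and is never positive, so the constant in \eqref{e:diff1} vanishes. The Helmholtz equation then forces both Hessians to be as small as $\rho^5$.

Let $f^*$ be the conditional density, given $\nabla X(0)=\nabla X_1(0)=0$, of
\begin{equation}\label{e:jet}
\Big(-\frac{\omega_*^2}{45}X_{11111},\ (X_{11i})_{i\ge2},\ (X_{1il})_{2\le i\le l},\ \frac13\nabla X_{111},\ (X_{il})_{2\le i\le l}\Big)(0).
\end{equation}
Its existence is shown below. Let $v_*$ be the conditional variance, under $f^*$, of the first coordinate given the others.

\begin{theorem}\label{t:wave}
Let $\cX$ be a random wave on $\R^N$ and $D:=N(N+3)$. As $\rho\to0$,
\[
A^{0,N}(\rho)\simeq C\,\rho^{(9N^2+23N-8)/2},\qquad
C:=2^{3-13N-5N^2}\,p_0\,f^*(0)\,(8v_*)^{D/2}\,\frac{\Gamma(D/2)}{\Gamma(D)}\,\Gamma_N\big(\tfrac{N+3}2\big)^2>0.
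\]
\end{theorem}

\begin{remark}
The exponent is $37$ for $N=2$ and $71$ for $N=3$. Integrating over a disc $S_r$ of radius $r$, we get $\E(\cN_0(S_r)\cN_2(S_r))\asymp r^{41}$ for the random plane wave.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:wave}]
Here $\eps=h$ and $\eta=h^2$. We replace the coordinate $a$ by
\[
y_h:=\frac1{h^4}\Big(\tr T_h-\frac{\omega_*^2h^2}3(T_h)_{11}+\omega_*^2\,\frac{X_1(t_+)+X_1(t_-)}2\Big).
\]
Under the isometry $X(t)\mapsto e^{\mathrm i\omega\cdot t}$ into $L^2(F)$, and with $x=h\omega_1$, this variable corresponds to
\[
\frac{\mathrm i\,\omega_*^2}{h^5}\Big(-\sin x+\frac{x^2}3\sin x+x\cos x\Big)=-\frac{\mathrm i\,\omega_*^2\,\omega_1^5}{45}+O(h^2).
\]
So $y_h\to-\omega_*^2X_{11111}(0)/45$ in $L^2$. As $F$ has compact support, $V_h$ converges in $L^2$ to $(\nabla X(0),\nabla X_1(0))$, and the components $b,B,R,M$ of $(T_h,R_h,M_h)$ converge to the remaining entries of \eqref{e:jet}.

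\medskip\noindent$\bullet$ \emph{Non-degeneracy.}
We show that the joint limit is non-degenerate. Derivatives of even and of odd order are independent, and the even ones are handled by Lemma \ref{l:cond}(b). A linear relation between the odd ones reads $\ell(\omega)+\omega_1Q(\omega)+t\omega_1^5=0$ on $\{|\omega|=\omega_*\}$, with $\ell$ linear, $t\in\R$, and $Q$ a quadratic form without a term in $\omega_1^2$. By homogeneity it gives the polynomial identity
\[
|\omega|^4\ell(\omega)+\omega_*^2|\omega|^2\omega_1Q(\omega)+t\,\omega_*^4\,\omega_1^5=0.
\]
Since $N\ge2$, the polynomials $|\omega|^2$ and $\omega_1$ are coprime. Hence $t=0$, and then $Q$ is a multiple of $|\omega|^2$. So $Q=0$ and $\ell=0$.

Consequently, for $h$ small, $(y_h,b,B,R,M)$ has a density $f_h^*$ given $V_h=0$. It converges locally uniformly to $f^*$, and $f_h^*(y,\cdot)\le C'\exp(-y^2/C')$ with $C'$ independent of $h$.

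\medskip\noindent$\bullet$ \emph{Change of variables.}
We compute $I_{N,0}$. Put $\xi_+=h^5P$ and $\xi_-=-h^5Q$, where now $P,Q\in\cS_N$ are positive, and let $S^\pm:=(P\pm Q)/2$. By \eqref{e:H}, $T=h^4S^+$, $R$ is the first column of $h^3S^-$, and $M$ is the lower right block of $h^5S^-$. On $\{V_h=0\}$,
\[
y_h=\tr S^+-\frac{\omega_*^2h^2}3S^+_{11}.
\]
The Jacobian of $(P,Q)\mapsto(y_h,b,B,R,M)$ is therefore
\[
2^{-N(N+1)/2}\Big(1-\frac{\omega_*^2h^2}3\Big)\,h^{4n}\;h^{4nN/2}\;h^{3N}\;h^{5nN/2}.
\]
The two determinants bring a factor $h^{10N}$. The total power of $h$ is $e_N:=(9N^2+25N-8)/2$, and
\[
I_{N,0}\simeq2^{-N(N+1)/2}\,h^{e_N}\int_{P>0,\,Q>0}\det P\,\det Q\;f_h^*(y_h,b,B,R,M)\,dP\,dQ .
\]

\medskip\noindent$\bullet$ \emph{Passage to the limit.}
For $h$ small, $y_h\ge\tr(P+Q)/4$ on the domain of integration, which provides the domination. For fixed $(P,Q)$ the density tends to
\[
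f^*(\tr S^+,0)=f^*(0)\exp\big(-(\tr(P+Q))^2/(8v_*)\big).
\]
By homogeneity and \eqref{e:beta}, the image of $\det P\det Q\,dP\,dQ$ under $u=\tr(P+Q)$ is the measure $\Gamma_N(\frac{N+3}2)^2\,\Gamma(D)^{-1}u^{D-1}du$ on $(0,\infty)$. Moreover
\[
\int_0^\infty u^{D-1}e^{-u^2/(8v_*)}du=\tfrac12(8v_*)^{D/2}\Gamma(D/2).
\]
It remains to put $h=\rho/2$ and to multiply by \eqref{e:p0}.
\end{proof}

\subsection{Fields without stationarity or isotropy}

Proposition \ref{p:matrix} uses no symmetry, so it applies to general smooth fields.

\begin{theorem}\label{t:aniso}
Let $X$ be a centred Gaussian field with $C^4$ paths near $t_0\in\R^N$. Assume that its distinct partial derivatives of orders $1$ to $4$ at $t_0$ form a non-degenerate vector. Let $e$ be a unit vector, and let $A^{k,l}(\rho)$ be the Kac--Rice density \eqref{e:KR} at $t_\pm=t_0\pm\rho e/2$. Then \eqref{e:main} holds for all $k$ and $l$, with constants $C_{k,l}(t_0,e)\in(0,\infty)$.
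\end{theorem}

For $N=2$, summing over $k$ and $l$ gives neutrality in every direction. It was expected in \cite{BCW2} that isotropy plays no role in this property.

\begin{proof}
We may take $t_0=0$ and $e=e_1$. Let $\eps=h$ and $\eta=h^2$. By Taylor's formula, $(V_h,T_h,R_h,M_h)$ converges almost surely to
\[
\Big(\nabla X,\ \nabla X_1,\ \nabla^2X_1,\ \tfrac13\nabla X_{111},\ (X_{il})_{i,l\ge2}\Big)(0).
\]
The vectors being Gaussian, their variance matrices converge too. The coordinates of the limit are, up to non-zero factors, distinct partial derivatives, so the limit is non-degenerate. Hence $\rho^Np_{\nabla X(t_-),\nabla X(t_+)}(0,0)=p_{V_h}(0)$ has a positive limit, and (H) holds with $\theta_0=0$, $\kappa_0=1$ and a non-degenerate limit law. Proposition \ref{p:matrix} gives the result for $k<l$ and for $k=l<N$. Changing $X$ into $-X$ gives the other pairs.
\end{proof}

\appendix
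\section{Proofs of the lemmas}\label{a:proofs}

\subsection{Proof of Lemma \ref{l:scales}}

(a) The inequality $\sigma_2\le\sigma_1$ is clear. We have $\sigma_1\to0$ by dominated convergence, and the limit of $\sigma_q^2/\rho^{2q}$ follows by monotone convergence. If $\lambda_6<\infty$, then
\[
\sigma_2^2/\rho^2\le\int|\omega|^6\min(1,\rho|\omega|)^2dF\to0,
\]
so $\sigma_2=o(\sigma_1)$. For every $r>0$ the Cauchy--Schwarz inequality gives
\[
\sigma_1^2\le\rho^2r^2\int|\omega|^4dF+\sigma_2\Big(\int_{|\omega|>r}|\omega|^4dF\Big)^{1/2}.
\]
If $\lambda_8=\infty$, then $\rho^2=o(\sigma_2)$. Dividing by $\sigma_2$ and letting $\rho\to0$, then $r\to\infty$, we get $\sigma_1^2=o(\sigma_2)$.

(b) For $r>0$ consider the quadratic form
\[
Q\mapsto\min(1,r)^{-2q}\int_{S^{N-1}}Q(u)^2\,\psi_q(ru_1/2)^2\,du,
\]
where $du$ is the uniform probability. It is positive definite and depends continuously on $r$. Since $\psi_1(x)\simeq x$ and $\psi_2(x)\simeq-x^2/3$ at $0$, it tends as $r\to0$ to a positive multiple of $\int Q(u)^2u_1^{2q}du$. As $r\to\infty$ it tends to $\frac12\int Q(u)^2du$ by the Riemann--Lebesgue lemma, because $u_1$ has a density when $N\ge2$. Both limits are positive definite. So the form is comparable to $\|Q\|^2$ uniformly in $r$. Take $r=\rho|\omega|$ and integrate in polar coordinates, using the isotropy of $F$.
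\qed

\subsection{Proof of Lemma \ref{l:cond}}

We use the isometry $X(t)\mapsto e^{\mathrm i\omega\cdot t}$ into $L^2(F)$. With $x=h\omega_1$ and $\omega'=(\omega_2,\ldots,\omega_N)^\top$, it sends
\begin{gather*}
V_h\mapsto\Big(\mathrm i\,\omega\cos x,\ -\omega_1\omega\,\frac{\sin x}x\Big),\qquad
M_h\mapsto-\omega'\omega'^\top\cos x,\\
T_h\mapsto-\mathrm i\,\omega\omega^\top\frac{\psi_1(x)}\eps,\qquad
R_h\mapsto-\omega_1\omega\,\frac{\psi_2(x)}\eta .
\end{gather*}
The first half of $V_h$ and $T_h$ correspond to odd functions of $\omega$. The second half of $V_h$, $R_h$ and $M_h$ correspond to even ones. These two groups are thus independent, and $T$ is independent of $(R,M)$ after conditioning. The invariance under $O(n)$ follows from isotropy. Taking $O=-Id$ shows that $b$ is independent of $(a,B)$.

By dominated convergence, $V_h\to(\nabla X(0),\nabla X_1(0))$ and $M_h\to(X_{il}(0))_{i,l\ge2}$ in $L^2$. By isotropy,
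\[
\Var(\nabla X(0))=\lambda_2Id,\qquad
\Cov(X_{il}(0),X_{pq}(0))=\frac{\lambda_4}3(\delta_{il}\delta_{pq}+\delta_{ip}\delta_{lq}+\delta_{iq}\delta_{lp}).
\]
In particular $\nabla X(0)$ and $\nabla^2X(0)$ are non-degenerate. The left-hand side of \eqref{e:p0} equals $\rho^{-N}p_{V_h}(0)$, so \eqref{e:p0} follows. Regression on $\nabla X_1(0)$ subtracts $\lambda_4\delta_{il}\delta_{pq}/9$ from the covariances of the lower block, which gives (a).

By Lemma \ref{l:scales}, the eigenvalues of $\Var(T_h)$ and $\Var(R_h)$ stay between two positive constants. So $\Var(Z_h)$ is bounded. Since $\Var(V_h)$ has an invertible limit, every limit law of $Z_h$ is obtained by conditioning a limit law of $(V_h,T_h,R_h,M_h)$. We study the even and odd parts of the latter.

\medskip\noindent$\bullet$ \emph{Even part.}
If $\lambda_8=\infty$, then $h^2/\eta\to0$. The function representing $R_h$ is bounded in $L^2(F)$ and tends to $0$ pointwise, hence weakly. So in the limit $R$ is non-degenerate and independent of $\nabla^2X(0)$.

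If $\lambda_8<\infty$, then $R_h\to\frac13\nabla X_{111}(0)$ in $L^2$. A linear relation between this vector and $\nabla^2X(0)$ means that $Q(\omega)+\omega_1^3\ell(\omega)=0$ on the support of $F$, with $Q$ a quadratic form and $\ell$ a linear form. This support contains a sphere of some radius $r>0$, so $|\omega|^2Q+r^2\omega_1^3\ell=0$ identically. As $|\omega|^2$ and $\omega_1$ are coprime, $\omega_1^3$ divides $Q$. Hence $Q=0$ and $\ell=0$. This proves (b).

\medskip\noindent$\bullet$ \emph{Odd part.}
If $\lambda_6=\infty$, then $h/\eps\to0$. The same weak convergence argument shows that in the limit $T$ is non-degenerate and independent of $\nabla X(0)$.

If $\lambda_6<\infty$, then $T_h\to\nabla^2X_1(0)$ in $L^2$. A linear relation between this matrix and $\nabla X(0)$ means that $\ell(\omega)+\omega_1Q(\omega)=0$ on the support of $F$. With $r$ as above, $|\omega|^2\ell+r^2\omega_1Q=0$ identically. Hence $\ell+\omega_1Q$ is a scalar multiple of $\omega_1(|\omega|^2-r^2)$. This last polynomial vanishes on the support of $F$ if and only if $\cX$ is a random wave with $\omega_*=r$. In that case the only relation is $\tr\nabla^2X_1(0)+\omega_*^2X_1(0)=0$, which becomes $\tr T=0$ after conditioning. This proves (c).
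\qed

\end{document}
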